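\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{observation}[thm]{Observation}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[The diffusion coefficient of the Kob-Andersen model]{A short proof of the bounds on the diffusion coefficient of the Kob-Andersen model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shapira proved that the diffusion coefficient of the Kob-Andersen model is positive at every density below one, and that its inverse grows as an iterated exponential at high density. We give a short, self-contained proof of this theorem. For the lower bound we plant a single droplet and slide it like the hole in a fifteen puzzle.
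\end{abstract}

\maketitle

\section{Introduction}

In the Kob-Andersen model \cite{KA}, particles hop between neighboring sites of $\zz^d$, with at most one particle per site. A hop is permitted only if the particle is adjacent to at least $k$ vacancies in both its old and its new position. For $2\le k\le d$ the model is \emph{cooperative}: no finite group of vacancies can travel through an otherwise full lattice. Transport at high density relies on rare \emph{droplets}, which advance with the help of the scattered vacancies they meet \cite{TBF}.

Shapira \cite{S} showed that if forbidden hops are given a rate that vanishes slowly enough with the size of the system, then the density follows an equation $\partial_t\rho=\nabla\cdot(D(\rho)\nabla\rho)$. The main theorem of \cite{S} bounds $D(\rho)$ from above and from below, and this is the theorem we reprove. Similar bounds are known for the relaxation time \cite{MST} and for the self-diffusion coefficient \cite{ES}. For non-cooperative models, lower bounds on $D$ have since been obtained from mobile clusters \cite{S2} and from test flows \cite{S3}.

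The lower bound in \cite{S} follows a strategy that goes back to \cite{TB,BT}. To exchange two distant sites, one finds a droplet, brings it over, uses it to carry a particle, and restores everything else. This move is imported from \cite{ES,MST}. It involves two length scales, oriented percolation, and an induction on $k$ and $d$ for the constrained dynamics, with control of path lengths and of information loss. Two comparisons then reduce the problem to the diffusivity of the random walk on a percolation cluster, which is a further imported theorem.

We avoid all of these steps by noting that a droplet is itself a deficit of mass, so that moving it already produces a current. We therefore plant one droplet, pay for its probability, and swap it with neighboring boxes. Nothing has to be restored, because the displaced boxes are exchangeable. Nor do we need to know the length of any path, because we work in $L^1$. The only fact needed about the dynamics is that the droplet can cross one typical layer of sites. When the droplet is an empty cube, this takes one paragraph for all $k$ and $d$.

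For the upper bound we use, as \cite{S} does, the invariance of bootstrap percolation clusters under the dynamics. We replace the test function of \cite{S} by one whose gradient vanishes identically outside a single rare event, which removes the analysis of boundary terms.

Each bound uses one classical estimate on bootstrap percolation. Both estimates are proved in Appendix \ref{sec:app}, so the only outside results we need are planar duality and the van den Berg--Kesten inequality.

\section{Model and main result}

Fix $2\le k\le d$. In a configuration $\eta\in\{0,1\}^{\zz^d}$, the site $x=(x_1,\dots,x_d)$ is \emph{occupied} if $\eta(x)=1$ and \emph{empty} otherwise. For neighbors $x,y$, let $c_{x,y}(\eta)=1$ if each of $x$ and $y$ has at least $k-1$ empty neighbors outside $\{x,y\}$, and $c_{x,y}(\eta)=0$ otherwise. We write $\eta^{x,y}$ for $\eta$ with the values at $x$ and $y$ exchanged, and
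\[
\nabla_{x,y}f(\eta)=f(\eta^{x,y})-f(\eta),\qquad(\tau_x\eta)(y)=\eta(x+y),\qquad\tau_xf(\eta)=f(\tau_x\eta).
\]
Let $\mu$ be the product Bernoulli measure of density $\rho\in(0,1)$, and set
\[
q=1-\rho,\qquad s=d-k+1,\qquad[n]=\{1,\dots,n\},\qquad\Lambda_n=\{-n,\dots,n\}^d.
\]
The letters $C,\lambda$ stand for positive constants that depend only on $d$ and $k$ and may change between occurrences.

With $c^{(\varepsilon)}_{x,y}=\varepsilon+(1-\varepsilon)c_{x,y}$, the diffusion coefficient of \cite{S} is $D=\lim_{\varepsilon\downarrow0}D^{(\varepsilon)}$, where
\begin{equation}\label{eq:def}
D^{(\varepsilon)}(\rho)=\frac1{2\rho q}\inf_f\sum_{\alpha=1}^d\mu\Big[c^{(\varepsilon)}_{0,e_\alpha}\Big(\delta_{\alpha,1}(\eta(e_1)-\eta(0))-\sum_{x\in\zz^d}\nabla_{0,e_\alpha}\tau_xf\Big)^2\Big].
\end{equation}
The infimum runs over local functions, that is, functions of finitely many sites.

\begin{thm}\label{thm:main}
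There are $C,C',\lambda,\lambda'>0$, depending only on $d$ and $k$, such that for every $\rho\in(0,1)$
\begin{align*}
D(\rho)&\ge\begin{cases}
C/\exp\big(\lambda\log(1/q)^{d/(d-1)}\,q^{-1/(d-1)}\big)&k=2,\\
C/\exp^{k-1}\big(\lambda q^{-1/(d-k+1)}\big)&k\ge3,
\end{cases}\\
D(\rho)&\le C'/\exp^{k-1}\big(\lambda'q^{-1/(d-k+1)}\big).
\end{align*}
Here $\exp^j$ is the exponential iterated $j$ times, and $\exp^0$ is the identity.
\end{thm}

In \cite{S} the logarithm is raised to the power $2$. Since $d/(d-1)\le2$, Theorem \ref{thm:main} implies that statement, and is slightly stronger when $k=2$ and $d\ge3$.

We will use \eqref{eq:def} in a shorter form. To a local function $f$ we attach the formal sum
\begin{equation}\label{eq:F}
F(\eta)=\sum_{x\in\zz^d}\big(x_1\eta(x)+\tau_xf(\eta)\big).
\end{equation}
If $\eta$ and $\eta'$ differ at finitely many sites, then $F(\eta')-F(\eta)$, computed term by term, is a finite sum. If $\eta'$ arises from $\eta$ by permuting finitely many sites, this difference is unchanged when both configurations are translated. The limit in $\varepsilon$ is an infimum, so it commutes with the infimum over $f$, and
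\begin{equation}\label{eq:var}
D=D^{(0)}=\frac1{2\rho q}\inf_f\sum_{\alpha=1}^d\mu\big[c_{0,e_\alpha}(\nabla_{0,e_\alpha}F)^2\big].
\end{equation}

\section{Proof of the lower bound}

We first show that any droplet able to cross most layers gives a lower bound on $D$. We then apply this to an empty cube. When $k=2$ and $q$ is small the cube is too unlikely, and we use an empty cross instead.

\subsection{Sliding a droplet}

\begin{defn}[connected configurations]
Let $V\subset\zz^d$ be finite. An exchange along an edge of $V$ is \emph{legal in $V$} if its constraint holds when all sites outside $V$ are counted as occupied. Two configurations on $V$ are \emph{connected in $V$} if a sequence of such exchanges leads from one to the other.
\end{defn}

These exchanges can be reversed, and they are allowed whatever the configuration outside $V$.

Fix $\ell\ge2$ and let $B=[\ell]^d$. A \emph{droplet} is a configuration $H$ on $B$, and a \emph{layer} is a configuration $\zeta$ on $[\ell]^{d-1}$. For $\alpha\in\{1,2\}$, the box $R_\alpha=B\cup(B+e_\alpha)$ consists of $\ell+1$ \emph{sections} orthogonal to $e_\alpha$. We identify each with $[\ell]^{d-1}$ by deleting the coordinate $\alpha$. Let $H\zeta$ be the configuration on $R_\alpha$ with $H$ on $B$ and $\zeta$ on the last section. Let $\zeta H$ be the one with $\zeta$ on the first section and $H$ on $B+e_\alpha$.

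\begin{defn}[crossing, good boxes]
The droplet $H$ \emph{crosses} $\zeta$ if $H\zeta$ and $\zeta H$ are connected in $R_\alpha$ for both $\alpha=1$ and $\alpha=2$. Given a set $\cG$ of layers, a translate of $B$ is \emph{good} if each of its $2\ell$ sections orthogonal to $e_1$ or $e_2$ carries a layer of $\cG$. Otherwise it is \emph{bad}.
\end{defn}

\begin{prop}\label{prop:slide}
Assume that $H$ crosses every layer of $\cG$, and that
\begin{equation}\label{eq:likely}
2\ell\,\mu(\zeta\notin\cG)\le13^{-8}.
\end{equation}
Let $a$ be the number of particles in $H$ minus the expected number of particles in $B$ given that $B$ is good. Then, writing $\mu(H)=\mu(\eta|_B=H)$,
\[
\sqrt D\ge\frac{|a|\,\mu(H)}{16d\,\rho\,\ell^d\,|\cG|}.
\]
\end{prop}

\begin{proof}
For a local function $f$, let $J=\max_\alpha\mu\big[c_{0,e_\alpha}|\nabla_{0,e_\alpha}F|\big]$. The gradient vanishes unless $\eta(0)\ne\eta(e_\alpha)$, an event of probability $2\rho q$. The Cauchy--Schwarz inequality and \eqref{eq:var} therefore give $\inf_fJ\le2\rho q\sqrt D$. So it suffices to fix $f$ and prove
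\begin{equation}\label{eq:goal}
M:=\frac{2d\,\ell^{d+1}|\cG|\,J}{\mu(H)}\ge\frac{|a|\,\ell}4.
\end{equation}

For $i\in\zz^2$ let $B_i=B+\ell(i_1e_1+i_2e_2)$. Call an edge $ii'$ of $\zz^2$ \emph{open} if both $B_i$ and $B_{i'}$ are good. In the first two steps $i'=i+e_\alpha$, and $\sigma$ is the map that swaps the contents of $B_i$ and $B_{i'}$ by translation.

\smallskip
\emph{Step 1: the cost of a swap.} Write $R=R_\alpha$, and let $\pi$ be the cyclic shift of the sections of $R$ that turns $H\zeta$ into $\zeta H$. For $\zeta\in\cG$, take a shortest sequence of exchanges, legal in $R$, from $H\zeta$ to $\zeta H$. Say that its step $t$ exchanges the edge $b_t$ in the configuration $\xi_t$. The $\xi_t$ are distinct, and they all have the same probability because they have the same number of particles. Hence
\begin{align*}
\mu\big[\One_{\eta|_R=H\zeta}\,|F(\pi\eta)-F(\eta)|\big]
&\le\sum_t\mu\big[\One_{\eta|_R=\xi_t}\,c_{b_t}|\nabla_{b_t}F|\big]\\
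&\le\sum_{b\text{ edge of }R}\mu\big[c_b|\nabla_bF|\big]\le2d\,\ell^dJ.
\end{align*}
The swap $\sigma$ is a composition of $\ell$ translates of $\pi$, each of which preserves $\mu$. Let $E$ be the event that $B_i$ carries $H$ and $B_{i'}$ is good. On $E$, each of these $\ell$ shifts moves $H$ across a layer of $\cG$. Summing over the shifts and over $\zeta\in\cG$,
\begin{equation}\label{eq:swap}
\mu\big[\One_E\,|F(\sigma\eta)-F(\eta)|\big]\le\ell\,|\cG|\cdot2d\,\ell^dJ=M\mu(H).
\end{equation}

\smallskip
\emph{Step 2: a height function.} Let $\eta^i$ be $\eta$ with the contents of $B_i$ replaced by $H$, and let $\cF$ be the $\sigma$-algebra recording which of the boxes are good. Define
\[
h_i=\begin{cases}\mu\big[F(\eta^i)-F(\eta)\,\big|\,\cF\big]&\text{if $B_i$ is good},\\ a\ell i_1&\text{if $B_i$ is bad}.\end{cases}
\]
By \eqref{eq:F}, $F(\eta^i)-F(\eta)$ is $\ell i_1$ times the change in the number of particles, up to an error bounded by a constant $K=K(f,\ell)$. Thus
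\begin{equation}\label{eq:slope}
|h_i-a\ell i_1|\le K\qquad\text{for all }i\in\zz^2.
\end{equation}

Suppose that $ii'$ is open. Then $\sigma$ preserves $\mu(\,\cdot\,|\cF)$. The function $F((\sigma\eta)^{i'})-F(\eta^{i'})$ changes sign under $\eta\mapsto\sigma\eta$, so its conditional mean is zero. Since $(\sigma\eta)^{i'}=\sigma(\eta^i)$, it follows that
\[
h_{i'}-h_i=\mu\big[F(\eta^{i'})-F(\eta^i)\,\big|\,\cF\big]=\mu\big[F(\sigma(\eta^i))-F(\eta^i)\,\big|\,\cF\big].
\]
Under $\mu$, the law of $\eta^i$ is $\mu$ conditioned on $B_i$ carrying $H$. So \eqref{eq:swap} gives
\begin{equation}\label{eq:edge}
\mu\big[\One_{ii'\text{ open}}\,|h_{i'}-h_i|\big]\le\mu\big[\One_{B_{i'}\text{ good}}\,|F(\sigma(\eta^i))-F(\eta^i)|\big]\le M.
\end{equation}

\smallskip
\emph{Step 3: the height must vary along open edges.} We use the classical Peierls bound on cuts (compare \cite{GK}). Let $Q=\{0,\dots,N\}\times[N]\subset\zz^2$. If a set of edges separates the left side of $Q$ from its right side, then by planar duality it contains the edges crossed by a self-avoiding dual path from top to bottom. This path crosses at least $N$ edges, and there are at most $N3^N$ choices for the first $N$ of them. If fewer than half of these $N$ edges are open, then at least $N/8$ of their at most $2N$ endpoints are bad. The boxes are independent, so by \eqref{eq:likely} this has probability at most $2^{2N}13^{-N}$. Hence, with probability at least $1-N(12/13)^N$, every separating set contains at least $N/2$ open edges.

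We may assume $a\neq0$, and we replace $h$ by $-h$ if $a<0$. For $K\le t<|a|\ell N-K$, equation \eqref{eq:slope} shows that the edges of $Q$ between $\{h\le t\}$ and $\{h>t\}$ form a separating set. Integrating over $t$, on the event above,
\[
\sum_{ii'\text{ open edge of }Q}|h_{i'}-h_i|\ge\frac N2\big(|a|\ell N-2K\big).
\]
As $Q$ has at most $2N^2$ edges, the left side has expectation at most $2N^2M$ by \eqref{eq:edge}. Dividing by $N^2$ and letting $N\to\infty$ proves \eqref{eq:goal}.
\end{proof}

\subsection{The empty cube}

\begin{defn}[spanned set]\label{def:spanned}
A finite connected set of sites $S$ is \emph{$j$-spanned} if its occupied sites can be listed so that each has at least $j$ neighbors in $S$ that are empty or appear earlier in the list.
\end{defn}

This is the usual notion of an internally spanned set for $j$-neighbor bootstrap percolation. It depends only on the configuration in $S$, and is preserved by emptying sites. We call a layer $j$-spanned if $[\ell]^{d-1}$ is $j$-spanned for it.

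\begin{lem}\label{lem:cube}
If $\ell>3^{d-1}$, the empty droplet crosses every $(k-1)$-spanned layer.
\end{lem}

\begin{proof}
Write the sites of $R_\alpha$ as $(t,y)$ with $t\in[\ell+1]$ and $y\in[\ell]^{d-1}$. Number the residue classes of $\zz^{d-1}$ modulo $3$ by $2,\dots,3^{d-1}+1$, and let $t(y)$ be the number of the class of $y$. Start from either $H\zeta$ or $\zeta H$. Take the particles one at a time, in the order of Definition \ref{def:spanned}, and walk the particle with coordinate $y$ along its line to $(t(y),y)$.

We check the constraint at each endpoint of each jump. An endpoint in the section where $\zeta$ started has $k-1$ empty neighbors in that section, by the choice of order. Any other endpoint $(t,y)$ has $2\le t\le\ell$, so it has an empty neighbor on its line outside the edge being used. It also has at least $d-1$ neighbors in its section. These lie in distinct residue classes, so at most one is occupied. This gives at least $d-1\ge k-1$ empty neighbors. Thus $H\zeta$ and $\zeta H$ are connected to the same configuration.
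\end{proof}

Let $H$ be empty and let $\cG$ be the set of $(k-1)$-spanned layers. Then $\mu(H)=q^{\ell^d}$ and $|\cG|\le2^{\ell^d}$. A box containing exactly one particle is good, so $|a|\ge\ell^d\rho\,q^{\ell^d}$. By Proposition \ref{prop:slide},
\begin{equation}\label{eq:cube}
D\ge(16d)^{-2}(q/2)^{4\ell^d}\qquad\text{whenever $\ell>3^{d-1}$ and \eqref{eq:likely} holds.}
\end{equation}
The scale $\ell$ comes from the following classical estimate \cite{AL,Sch,CM}, proved in Appendix \ref{sec:app}.

\begin{lem}\label{lem:super}
Let $k\ge3$. There is $\lambda$ such that, for all $q\in(0,1)$ and $\ell\ge\exp^{k-2}(\lambda q^{-1/s})$, a layer fails to be $(k-1)$-spanned with probability at most $\ell^{-2}$.
\end{lem}

For $k\ge3$, take $\ell=\lceil\exp^{k-2}(\lambda q^{-1/s})\rceil$ with $\lambda$ large. Then \eqref{eq:cube} applies, and $4\ell^d\log(2/q)\le\exp^{k-2}(Cq^{-1/s})$. This proves the lower bound for $k\ge3$ at all densities.

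For $k=2$, a layer is $1$-spanned as soon as it has an empty site. Given $q_0>0$, one fixed $\ell$ therefore satisfies \eqref{eq:likely} for all $q\ge q_0$, and \eqref{eq:cube} bounds $D$ below by a positive constant on this range. It remains to treat $k=2$ with $q$ small.

\subsection{The empty cross}

The \emph{cross} of a box $V$ at $z\in V$ is the union of the $d$ axis-parallel lines of $V$ through $z$. The next lemma is a version of the connectivity of framed configurations \cite{TBF,MST}, and its proof starts from the line exchange used there.

\begin{lem}\label{lem:cross}
Let $k=2$. If two configurations on a box $V$ have the same number of particles and each has an empty cross, then they are connected in $V$.
\end{lem}

\begin{proof}
We only use that an exchange along one side of a unit square is legal when the opposite side is empty.

\emph{An empty line can be swapped with an adjacent parallel line that has an empty site.} Write the lines as $[n]\times\{0\}$, which is empty, and $[n]\times\{1\}$. While one line is empty, the other can be rearranged at will. Put the $m<n$ particles at $(1,1),\dots,(m,1)$. For $t=m,\dots,1$, make the two jumps $(t,1)\to(t+1,1)\to(t+1,0)$. They take place in a unit square containing no other particle. The second line is now empty, and we rearrange the first as required.

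\emph{An empty cross can be moved anywhere.} Let the cross at $z$ be empty and let $z'=z\pm e_\beta\in V$. For each $\gamma\ne\beta$ in turn, swap the lines in direction $e_\gamma$ through $z$ and $z'$. Different pairs of lines share only $z$ and $z'$, which are empty before and after each swap. At the end the cross at $z'$ is empty.

We may thus assume that $V=\prod_\beta[n_\beta]$ and that the cross $X$ at $(1,\dots,1)$ is empty in both configurations. Let $u$ and $v=u+e_\beta$ lie in $V\setminus X$, and choose $\gamma\ne\beta$ with $u_\gamma>1$. Working in the smaller box $V'=\{x\in V:x_\gamma<u_\gamma\}$, move its empty cross to $u-e_\gamma$. Now $u-e_\gamma$ and $v-e_\gamma$ are empty, so we can exchange $u$ and $v$. Then undo the moves made in $V'$. The net effect is the transposition of $u$ and $v$. The set $V\setminus X$ is connected, since it is stable under increasing a coordinate. These transpositions therefore generate all its permutations.
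\end{proof}

Let $H$ have an empty cross at $(1,\dots,1)$ and be occupied elsewhere. Then $H$ crosses every layer $\zeta$ that has an empty site. Indeed, in either $H\zeta$ or $\zeta H$, move the cross inside the cube carrying $H$ until its center is adjacent to that empty site. It now extends to an empty cross of $R_\alpha$, and Lemma \ref{lem:cross} applies.

Take
\[
\ell=\big\lceil\big(4q^{-1}\log(1/q)\big)^{1/(d-1)}\big\rceil,
\]
and let $\cG$ consist of the layers whose number $Y$ of empty sites satisfies $d\le Y\le\ell$. For small $q$, the variable $Y$ is binomial with mean $m=q\ell^{d-1}$ between $4\log(1/q)$ and $C\log(1/q)$. Hence
\[
\mu(Y<d)\le2^d\mu(2^{-Y})\le2^de^{-m/2}\le2^dq^2,\qquad\mu(Y>\ell)\le\frac{m+m^2}{\ell^2}.
\]
Both bounds are $o(1/\ell)$ as $q\to0$, so \eqref{eq:likely} holds for small $q$. A good box has at least $d\ell$ empty sites while $H$ has $d\ell-d+1$, so $a\ge1$. Moreover,
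\[
\mu(H)\ge q^{d\ell}(1-q)^{\ell^d}\ge q^{d\ell}e^{-2m\ell}\ge q^{C\ell},\qquad|\cG|\le(\ell^{d-1})^\ell\le q^{-C\ell}.
\]
Proposition \ref{prop:slide} gives $D\ge q^{C\ell}\ge\exp\big(-\lambda\log(1/q)^{d/(d-1)}q^{-1/(d-1)}\big)$. This completes the proof of the lower bound. \qed

\section{Proof of the upper bound}

\subsection{Bootstrap percolation}

The union of two intersecting $j$-spanned sets is $j$-spanned. The maximal $j$-spanned subsets of a finite set $V$ are therefore disjoint, and every empty site of $V$ lies in one of them. We call them the \emph{$j$-clusters} in $V$, or just the \emph{clusters} when $j=k$. As in \cite{S}, they matter because the dynamics preserves them.

\begin{observation}\label{obs:inv}
Assume that $c_{x,y}(\eta)=1$, that $\eta(x)\ne\eta(y)$, and that $V$ contains $x$, $y$ and their neighbors. Then $\eta$ and $\eta^{x,y}$ have the same clusters in $V$, and one of these contains both $x$ and $y$.
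\end{observation}

\begin{proof}
Say $x$ is occupied. It has at least $k$ empty neighbors, so $x$, $y$ and their empty neighbors form a $k$-spanned set, which lies in a cluster $S$. The set $S$ is also $k$-spanned for $\eta^{x,y}$: list $y$ first, and then use the old list without $x$. The other clusters are untouched. So every cluster of $\eta$ lies in a cluster of $\eta^{x,y}$, and the converse holds by symmetry.
\end{proof}

The \emph{width} of a set is the least $r$ such that the set fits in a translate of $[r]^d$. The following is a form of the Cerf--Manzo estimate \cite{CM} that is quoted in \cite{S}. It is proved in Appendix \ref{sec:app}.

\begin{lem}\label{lem:sub}
There is $\lambda$ such that the following holds for all small $q$. Let $V$ be a box with sides at most $\exp^{k-2}(\lambda q^{-1/s})$, let $x\in V$, and let $r\ge1$. Then $x$ lies in a $k$-spanned subset of $V$ of width at least $r$ with probability at most $e^{-r}$.
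\end{lem}

\subsection{Analysis of the test function}

Taking $f=0$ in \eqref{eq:var} gives $D\le1$, so after adjusting $C'$ we may assume that $q$ is small. With $\lambda$ from Lemma \ref{lem:sub}, let
\[
L=\big\lfloor\tfrac17\exp^{k-2}(\lambda q^{-1/s})\big\rfloor,\qquad V=\Lambda_{2L+1}.
\]
We will count each vacancy as if it sat at the right end of its cluster. The use of the rightmost point of a cluster is borrowed from the test functions of \cite{MST,ES}.

For an empty site $x$, let $r_x$ be the largest first coordinate in the cluster of $x$ in $x+\Lambda_L$. Set $f=-r_0$ if the origin is empty, and $f=0$ otherwise. The term of \eqref{eq:F} indexed by $x$ is then $x_1-r_x$ if $x$ is empty and $x_1$ otherwise. An exchange along $(0,e_\alpha)$ affects only the terms with $x\in\Lambda_{L+1}$, so
\begin{equation}\label{eq:test}
\nabla_{0,e_\alpha}F=-\nabla_{0,e_\alpha}\sum_{x\in\Lambda_{L+1}\text{ empty}}r_x.
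\end{equation}
In particular $|\nabla_{0,e_\alpha}F|\le CL^{d+1}$.

Suppose that all clusters in $V$ have width less than $L$, that $c_{0,e_\alpha}=1$, and that $\eta(0)\ne\eta(e_\alpha)$. By Observation \ref{obs:inv}, the exchange keeps the clusters in $V$ and moves one vacancy within its cluster. Both before and after it, the cluster in $V$ of an empty site $x\in\Lambda_{L+1}$ is contained in $x+\Lambda_L\subseteq V$, so it is the cluster that defines $r_x$. The sum in \eqref{eq:test} is therefore unchanged.

Thus $c_{0,e_\alpha}\nabla_{0,e_\alpha}F=0$ unless some cluster in $V$ has width at least $L$. By Lemma \ref{lem:sub} this has probability at most $|V|e^{-L}$. Since $1/q\le CL^s$, equation \eqref{eq:var} gives, for small $q$,
\[
D\le\frac{CL^{3d+2}e^{-L}}{\rho q}\le Ce^{-L/2}\le C/\exp^{k-1}\big(\tfrac\lambda{20}\,q^{-1/s}\big).
\]
This completes the proof of Theorem \ref{thm:main}. \qed

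\section{Further problems}

\begin{itemize}
\item Remove the logarithmic factor for $k=2$, as asked in \cite{S}. In our proof it comes from prescribing the droplet exactly and from requiring a vacancy in every section of a good box.
\item Apply Proposition \ref{prop:slide} to other cooperative lattice gases. Its proof does not use the particular form of the constraint, so the task is to find a droplet that crosses most layers.
\end{itemize}

\appendix

\section{Two estimates on bootstrap percolation}\label{sec:app}

The arguments in this appendix are known, and we include them to keep the paper self-contained. The first is the growth argument of \cite{AL,Sch}. The second is the slicing method of \cite{CC,CM}, organized around expected cluster sizes as in \cite{H,BBM}.

\begin{proof}[Proof of Lemma \ref{lem:super}]
Say that a box has \emph{size $n$} if all its sides are $n$ or $n+1$. For $1\le j\le k-1$, let $p_j(n)$ be the largest probability that a box of size $n$ in $\zz^{s+j-1}$ is not $j$-spanned. We show by induction on $j$ that
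\begin{equation}\label{eq:ind}
p_j(n)\le\exp\big(-n^{3^{-j}}\big)\qquad\text{for }n\ge n_j,
\end{equation}
where $n_1=q^{-2}$ and, for $j\ge2$, $n_j=\exp^{j-1}(\lambda_jq^{-1/s})$ with suitable constants $\lambda_j$. The case $j=k-1$ implies the lemma. The case $j=1$ follows from $p_1(n)\le e^{-qn^s}$.

Let $j\ge2$. Attaching a $(j-1)$-spanned face to a $j$-spanned box produces a $j$-spanned box. A cube of side $m\le n$ inside a box of size $n$ can be grown into that box by attaching disjoint faces, at most $d$ of size $i$ for each $i\ge m$: always lengthen a shortest side among those not yet complete. Starting from a single empty site, we obtain for every $n$
\[
1-p_j(n)\ge\theta:=q\prod_{i\ge1}\big(1-p_{j-1}(i)\big)^d.
\]
We claim that $\log(1/\theta)\le\exp^{j-2}(Cq^{-1/s})$. For $j=2$ this follows from
\[
\sum_{i\ge1}-\log\big(1-e^{-qi^s}\big)\le q^{-1/s}\int_0^\infty-\log\big(1-e^{-u^s}\big)\,du=Cq^{-1/s}.
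\]
For $j\ge3$, use \eqref{eq:ind} when $i\ge n_{j-1}$ and the trivial bound $1-p_{j-1}(i)\ge q^{(i+1)^d}$ otherwise. This gives $\log(1/\theta)\le Cn_{j-1}^{d+1}\log(2/q)$, which implies the claim.

Now place $m=\lfloor\sqrt n\rfloor$ disjoint cubes of side $m$ in a box of size $n$, and fix a sequence of faces for each. If the box is not $j$-spanned, then either no cube is $j$-spanned or some face is not $(j-1)$-spanned. Hence
\[
p_j(n)\le e^{-\theta m}+dm\sum_{i\ge m}p_{j-1}(i).
\]
For $n\ge C(n_{j-1}/\theta)^4$ with $C$ large, we have $\theta m\ge n^{1/4}$ and $m\ge n_{j-1}$, and by the induction hypothesis the right side is at most $\exp(-n^{3^{-j}})$. By the claim, $C(n_{j-1}/\theta)^4\le n_j$ if $\lambda_j$ is large.
\end{proof}

The next proof uses the van den Berg--Kesten inequality \cite{BK}. Let $A_1,\dots,A_t$ be events that depend on finitely many sites and are preserved by emptying sites. Then the probability that there are pairwise disjoint sets of empty sites, the $i$-th of which guarantees $A_i$, is at most $\prod_i\mu(A_i)$.

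\begin{proof}[Proof of Lemma \ref{lem:sub}]
For $2\le j\le k$, a \emph{$j$-box} is a box in $\zz^d$ whose sides have length at most $2$ in $k-j$ specified directions. The other directions are \emph{free}. We prove the following statement by induction on $j$. The lemma is the case $j=k$, $\delta=1/e$.
\begin{quote}
For each $\delta\in(0,1)$ there are $\lambda,q_0>0$ with this property. Let $q\le q_0$, let $V$ be a $j$-box with sides at most $\exp^{j-2}(\lambda q^{-1/s})$, let $x\in V$, and let $r\ge1$. Then $x$ lies in a $j$-spanned set $S\subseteq V$ of width at least $r$ with probability at most $\delta^r$.
\end{quote}

The \emph{slabs} in a direction $\alpha$ are the sets $\{y:y_\alpha\in\{2t,2t+1\}\}$, $t\in\zz$. A connected set $S\subseteq V$ of width at least $r$ meets at least $r/2$ consecutive slabs in some free direction. (If $r\le2$, any direction will do.) Call the connected components of the intersections of $S$ with these slabs its \emph{pieces}. Every site has exactly one neighbor outside its slab, so the pieces of a $j$-spanned set are $(j-1)$-spanned.

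\smallskip
\emph{The case $j=2$.} Let $S\ni x$ be $2$-spanned of width exactly $r$, so that $r\le\lambda q^{-1/s}$. Each piece contains an empty site. Hence, in some free direction, $\lceil r/2\rceil$ consecutive slabs including that of $x$ each contain an empty site of $V\cap(x+\Lambda_{r-1})$. A slab contains at most $2^{k-1}(2r)^s=2^dr^s$ sites of this box. For small $\lambda$ the probability is therefore at most $dr(2^d\lambda^s)^{r/2}\le(\delta/2)^r$. Summing over the widths proves the statement.

\smallskip
\emph{From $j-1$ to $j$.} Apply the statement for $j-1$ with a small parameter $\delta'$. With the resulting $\lambda$, put $n=\exp^{j-3}(\lambda q^{-1/s})$ and $m=\lfloor n/3\rfloor$, and take $q$ small enough that $n\ge3$. Then $2m+1\le n$. Let $V$ be a $j$-box with sides at most $e^n$, and let $W$ be its intersection with a slab in a free direction. This is a $(j-1)$-box. For $u\in W$, let $\cC_u$ be the $(j-1)$-cluster in $W$ that contains $u$, or the empty set if there is none.

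We first bound the expectation of $|\cC_u|$. If $\cC_u$ has width $w\le m$, it lies in $W\cap(u+\Lambda_m)$, so this has probability at most $\delta'^{\,w}$. If its width exceeds $m$, we argue as in \cite{AL}. Add its sites one by one, first the empty ones and then the occupied ones in the order of Definition \ref{def:spanned}. At every stage all connected components are $(j-1)$-spanned. The first component of width greater than $m$ contains the site $y$ just added, and lies in $W\cap(y+\Lambda_m)$. Summing over $y$, this has probability at most $e^{dn}\delta'^{\,n/3}$. As $|\cC_u|\le e^{dn}$,
\[
\mu\big(|\cC_u|\big)\le\sum_{w\ge1}w^d\delta'^{\,w}+\big(e^{2d}\delta'^{\,1/3}\big)^n\le\chi:=(\delta/d)^4,
\]
provided $\delta'$ is small enough in terms of $\delta$ and $d$.

Now let $S\subseteq V$ be $j$-spanned, of width at least $r$, with $x\in S$. Choose a free direction in which it meets at least $r/2$ slabs. A shortest chain of adjacent pieces from $x$ to the farthest of these slabs has at least $t=\lceil r/4\rceil$ pieces. They are disjoint, and consecutive ones lie in different slabs. So there are sites $u_1=x,v_1,u_2,v_2,\dots,u_t,v_t$ such that $u_i$ and $v_i$ lie in the $i$-th piece, and $u_{i+1}$ is the unique neighbor of $v_i$ outside its slab. The empty sites of the $i$-th piece guarantee the event $\{v_i\in\cC_{u_i}\}$. Apply the van den Berg--Kesten inequality, and sum over $v_t,\dots,v_1$ in this order and then over the direction. The probability that $S$ exists is at most $d\chi^t\le\delta^r$.
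\end{proof}

\end{document}
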